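\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\bit}{\{0,1\}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\nst}[1]{{}^*\!#1}

\title{Gowers Norm and Parameter Estimation:\\
A Counterexample and a Short Proof of a Corrected Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoshida (SODA 2016) stated that an affine-invariant parameter of functions
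$f:\Fp^n\to\bit$ is constant-query estimable if and only if it converges along
every sequence that converges in certain metrics $\upsilon^d$ built from the
Gowers norms. This theorem cannot be proved at full strength, because its ``if''
direction is false for every prime $p$. We give a counterexample based on
quadratic forms. We then show that the theorem becomes true when two limits in
its hypothesis are interchanged. The corrected theorem implies the original
``only if'' direction. Its proof uses the Cauchy--Schwarz inequality, a second
moment estimate and a diagonal argument, and needs no ultralimits, decomposition
theorem or inverse theorem. We also show that the ``if'' direction does hold for
the single metric $\upsilon^2$, while it fails for $\upsilon^3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a prime $p$. An \emph{affine transformation} is a linear map followed by a
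translation, and an injective one is an \emph{embedding}. If
$A:\Fp^N\to\Fp^n$ is an affine surjection and $f$ is a function on $\Fp^n$, we
call $f\circ A$ a \emph{blow-up} of $f$. A \emph{parameter} $\pi$ assigns a
number in $[0,1]$ to each function $f:\Fp^n\to\bit$, for every $n$. It is
\emph{affine-invariant} if composing $f$ with an affine bijection never changes
$\pi(f)$.

We call $\pi$ \emph{(obliviously constant-query) estimable} if for each
$\epsilon>0$ there are an integer $k$ and a possibly randomized rule $T$ such
that
\[
  \Pr_A\bigl[\,|T(f\circ A)-\pi(f)|\le\epsilon\,\bigr]\ge 2/3
\]
for all $n\ge k$ and $f:\Fp^n\to\bit$, where $A:\Fp^k\to\Fp^n$ is a uniformly
random embedding. This definition says nothing about small $n$. Accordingly, we
evaluate parameters along sequences $(f_i:\Fp^{n_i}\to\bit)$ that are
\emph{growing}, meaning that $n_i\to\infty$. Remark~\ref{rem:growing} treats
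arbitrary sequences.

Yoshida~\cite{Y} proposed to describe the estimable parameters through the
Gowers norms $\|\cdot\|_{U^d}$. For functions $f$ on $\Fp^n$ and $g$ on
$\Fp^m$, put
\begin{equation}\label{eq:global}
  \upsilon^d(f,g):=\min_{N,A,B}\|f\circ A-g\circ B\|_{U^d},
\end{equation}
where $A:\Fp^N\to\Fp^n$ and $B:\Fp^N\to\Fp^m$ range over affine surjections.
In~\cite{Y} this distance is defined through ultralimits and written
$\upsilon^d(\nst f,\nst g)$. Lemma~\ref{lem:metric} checks that the two
definitions agree. A sequence is \emph{$\upsilon$-convergent} if it is Cauchy in
$\upsilon^d$ for every $d\in\bbN$. The main theorem of that
paper~\cite[Theorem~1.1]{Y} asserts that an affine-invariant $\pi$ is estimable
exactly when
\begin{equation}\tag{Y}\label{eq:Y}
  \text{$(\pi(f_i))$ converges for every growing $\upsilon$-convergent sequence
  $(f_i)$.}
\end{equation}
Our first result shows that only one half of this assertion is true.

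\begin{theorem}\label{the:status}
The following hold for every prime $p$.
\begin{itemize}
\item[(i)] Every estimable parameter satisfies~\eqref{eq:Y}.
\item[(ii)] Some affine-invariant parameter satisfies~\eqref{eq:Y} and is not
  estimable. It can be chosen so that $|\pi(f)-\pi(g)|\le\upsilon^3(f,g)$ for
  all $f$ and $g$.
\item[(iii)] If $(\pi(f_i))$ converges for every growing sequence that is Cauchy
  in $\upsilon^2$, then $\pi$ is estimable.
\end{itemize}
\end{theorem}

Parts (i) and (ii) remain valid if $\upsilon$-convergent sequences are required
to have a limit, since such sequences are Cauchy.

To repair the assertion, we compare Boolean functions on samples of a fixed
dimension $k$. Define
\begin{equation}\label{eq:local}
  \upsilon^d_k(f,g):=\min_{(A,B)}\ \E\|f\circ A-g\circ B\|_{U^d},
\end{equation}
where the minimum is over all couplings of a uniformly random affine
transformation $A:\Fp^k\to\Fp^n$ with a uniformly random affine transformation
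$B:\Fp^k\to\Fp^m$. We will see that $\upsilon^d_k(f,g)\to\upsilon^d(f,g)$ as
$k\to\infty$. Thus $\upsilon$-convergence of $(f_i)$ means that
\[
  \limsup_{i,j\to\infty}\ \lim_{k\to\infty}\ \upsilon^d_k(f_i,f_j)=0
  \qquad\text{for every }d.
\]
We call $(f_i)$ \emph{locally $\upsilon$-convergent} if instead
\[
  \lim_{k\to\infty}\ \limsup_{i,j\to\infty}\ \upsilon^d_k(f_i,f_j)=0
  \qquad\text{for every }d.
\]

\begin{theorem}\label{the:main}
An affine-invariant parameter $\pi$ is estimable if and only if $(\pi(f_i))$
converges for every growing, locally $\upsilon$-convergent sequence $(f_i)$.
\end{theorem}

The whole proof consists of Lemma~\ref{lem:counting},
Corollary~\ref{cor:local}, Lemma~\ref{lem:sampling} and
Theorem~\ref{the:characterization}. It shows that local $\upsilon$-convergence
is the same as convergence of the distributions of samples. So the corrected
criterion, unlike~\eqref{eq:Y}, does not ask for a global alignment of the two
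domains. Theorem~\ref{the:status}(ii) shows that this feature of~\eqref{eq:Y}
cannot be kept. The argument in~\cite{Y} invokes non-classical polynomials and a
decomposition theorem in order to produce such an alignment, and we need neither.

\subsection{Applications to property testing}

A function is \emph{$\epsilon$-far} from a property $\caP$ if it differs from
each member of $\caP$ with the same domain on at least an $\epsilon$-fraction of
the points. The property is \emph{obliviously testable} if, for each
$\epsilon>0$, some rule applied to a sample $f\circ A$ as above distinguishes
members of $\caP$ from $\epsilon$-far functions with probability at least $2/3$.

Theorem~1.2 of~\cite{Y} claims, in particular, that a property is obliviously
testable whenever it is closed under blow-ups and its members are functions of
boundedly many polynomials of bounded degree. This already fails for a single
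quadratic polynomial (Proposition~\ref{pro:untestable}). However, the leading
example of~\cite{Y}, the property of having bounded spectral norm, can be
recovered from Theorem~\ref{the:status}(iii)
(Proposition~\ref{pro:spectral}).

\subsection{Related work}

\paragraph{Testing affine-invariant properties:}
Hatami and Lovett~\cite{HL} proved that the distance to a testable
affine-invariant property can be estimated. An earlier paper of
Yoshida~\cite{Y14} characterizes testability through decomposition theorems. We
use neither result. Quadratic forms are a known source of hard instances:
Grigorescu, Wimmer and Xie~\cite{GWX} proved an $\Omega(n^2)$ lower bound for
testing linear isomorphism to the inner product function, and Bhrushundi,
Chakraborty and Kulkarni~\cite{BCK} studied the testing of properties of
quadratic functions in general. Our counterexample uses the inner product too.
We know of no earlier observation that it contradicts~\cite{Y}.

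\paragraph{Graph limits:}
Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi~\cite[Proposition~2.12]{BCLSV}
showed that a graph parameter is estimable exactly when it converges along all
convergent graph sequences of growing order. Our
Theorem~\ref{the:characterization} is the affine analogue. Its argument of
interleaving a sequence with its own samples comes from~\cite{BCLSV} and is also
used in~\cite[Theorem~5.1]{Y}. We run that argument on pattern densities, for
which a second moment estimate suffices, as it does for graphs~\cite{LS}.

\paragraph{Function limits:}
Convergence of affine samples was studied by Hatami, Hatami and
Hirst~\cite{HHH}. The journal version of their paper was retracted, and we
borrow only the definition. Candela, Gonz\'alez-S\'anchez and
Szegedy~\cite{CGS} constructed limit objects for $p=2$. Szegedy~\cite{Sz}
developed a compact limit theory at the level of ordinary Fourier analysis, and
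our treatment of $\upsilon^2$ is an elementary counterpart of it. It uses the
standard projection onto the span of the large Fourier coefficients, as in
arithmetic regularity arguments~\cite{Green}.

\subsection{Organization}
Section~\ref{sec:pre} collects standard facts. Section~\ref{sec:metric} compares
the notions of convergence and contains the counterexample sequence.
Theorems~\ref{the:status} and~\ref{the:main} are proved in
Section~\ref{sec:characterization}, and Section~\ref{sec:applications} turns to
property testing.

\section{Preliminaries}\label{sec:pre}

Write $[d]=\{1,\dots,d\}$ and $\sfe_p(a)=e^{2\pi ia/p}$ for $a\in\Fp$. The
Fourier coefficients of $h:\Fp^n\to\mathbb{C}$ are
$\widehat h(\xi)=\E_x h(x)\sfe_p(-\xi\cdot x)$.

\subsection{Gowers norms}

With $\mathcal{C}$ denoting complex conjugation, the $d$-th Gowers norm is given
by
\[
  \|h\|_{U^d}^{2^d}=\E_{x,y_1,\dots,y_d}\ \prod_{I\subseteq[d]}
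  \mathcal{C}^{|I|}h\Bigl(x+\sum_{i\in I}y_i\Bigr).
\]
We use the following textbook facts~\cite{Gowers,GT,Tao}.
\begin{itemize}
\item[(G1)] Each $\|\cdot\|_{U^d}$ is a seminorm,
  $|\E h|=\|h\|_{U^1}\le\|h\|_{U^2}\le\dots\le\|h\|_\infty$, and
  $\|h\|_{U^2}^4=\sum_\xi|\widehat h(\xi)|^4$.
\item[(G2)] Blow-ups preserve $\|\cdot\|_{U^d}$. Multiplication by $\sfe_p(Q)$
  preserves $\|\cdot\|_{U^3}$ if $\deg Q\le2$.
\item[(G3)] Let $h$ be real, and let $b_1,\dots,b_d:(\Fp^n)^d\to[-1,1]$ be such
  that $b_j(y)$ does not depend on $y_j$. Then for every $x$,
  \[
    \Bigl|\E_{y}\ h(x+y_1+\dots+y_d)\prod_{j\in[d]}b_j(y)\Bigr|\le\|h\|_{U^d}.
  \]
\end{itemize}
Fact (G3) is $d$ applications of the Cauchy--Schwarz inequality. The $j$-th
application discards $b_j$ and duplicates $y_j$, and the average left at the end
is $\|h\|_{U^d}^{2^d}$.

\subsection{Random affine transformations and patterns}

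An affine transformation $\Fp^k\to\Fp^n$ can be identified with the list of the
images of $0,e_1,\dots,e_k$. We call it \emph{uniform} if these $k+1$ points are
independent and uniform. Two facts will be used repeatedly.
\begin{itemize}
\item[(R1)] A uniform $A:\Fp^k\to\Fp^n$ fails to be injective (that is, its
  list is affinely dependent) with probability at most $p^{k-n}$. It fails to be
  surjective with probability at most $p^{n-k}$.
\item[(R2)] The composition $AC$ is uniform if $A$ is uniform and $C$ is a fixed
  embedding. It is also uniform if $C$ is uniform and $A$ is a fixed surjection.
\end{itemize}
For (R1), expose the columns, respectively the rows, of the linear part one at a
time and take a union bound.

A \emph{pattern} is a function $H:\Fp^\ell\to\bit$ with $\ell\ge1$. Its
\emph{density} in $f:\Fp^n\to\bit$ is
\[
  t_H(f):=\Pr_A[f\circ A=H],\qquad A:\Fp^\ell\to\Fp^n\text{ uniform}.
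\]
A sequence $(f_i)$ is \emph{$t$-convergent} if $(t_H(f_i))$ converges for every
pattern $H$. By inclusion--exclusion, this agrees with the definition
in~\cite{Y} by affine systems of linear forms. There are countably many
patterns, so a diagonal argument shows that every sequence has a $t$-convergent
subsequence.

\section{Metrics over functions}\label{sec:metric}

We allow real-valued functions in~\eqref{eq:global}. By (G2), the norm there
depends only on the image of $(A,B)$, which is an affine subspace of
$\Fp^{n+m}$. Hence the minimum exists, and it is attained for every $N\ge n+m$.

\begin{lemma}\label{lem:metric}
The distance $\upsilon^d$ is a pseudometric, and every function is at distance
zero from its blow-ups. For $f:\Fp^n\to\bit$ and $g:\Fp^m\to\bit$,
\[
  \lim_{k\to\infty}\upsilon^d_k(f,g)=\upsilon^d(f,g)=\upsilon^d(\nst f,\nst g),
\]
where the last quantity is the distance of~\cite{Y}.
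\end{lemma}

\begin{proof}
Symmetry and the claim about blow-ups are clear. Let $(A,B)$ be optimal for
$(f,g)$, and let $(B',C)$ be optimal for $(g,h)$. The affine space
$\{(x,x'):Bx=B'x'\}$ projects onto both of its factors, and on it
\[
  f(Ax)-h(Cx')=\bigl(f(Ax)-g(Bx)\bigr)+\bigl(g(B'x')-h(Cx')\bigr).
\]
So (G1) and (G2) give the triangle inequality.

In any coupling in~\eqref{eq:local}, both transformations are surjective with
probability at least $1-p^{n-k}-p^{m-k}$. Hence
$\liminf_k\upsilon^d_k(f,g)\ge\upsilon^d(f,g)$. Conversely, let $(A,B)$ be
optimal in~\eqref{eq:global}, and let $C:\Fp^k\to\Fp^N$ be uniform. By (R2),
$(AC,BC)$ is an admissible coupling. By (R1) and (G2), it gives
$\upsilon^d_k(f,g)\le\upsilon^d(f,g)+p^{N-k}$.

In~\cite{Y}, $\nst f$ and $\nst g$ are the ultralimits of $f\circ A_i$ and
$g\circ B_i$, where $A_i$ and $B_i$ are affine transformations on $\Fp^i$ that
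are surjective for large $i$. The Loeb integral of an ultralimit of uniformly
bounded functions is the ultralimit of their averages. So the definition there
reads
\[
  \upsilon^d(\nst f,\nst g)=\inf_{(X_i)}\ \mathrm{st}\lim_{i\to\omega}
  \|f\circ A_i-g\circ B_iX_i\|_{U^d},
\]
where $X_i$ ranges over affine bijections of $\Fp^i$. For $i\ge n+m$, the $i$-th
term is at least $\upsilon^d(f,g)$. To obtain equality, take an optimal pair
$(A,B)$ on $\Fp^i$. Two affine surjections between the same spaces differ by an
affine bijection of the domain. We can therefore choose bijections $Y$ and $X_i$
with $A_i=AY$ and $B_iX_i=BY$.
\end{proof}

\subsection{Local $\upsilon$-convergence is $t$-convergence}

The next lemma is a form of the generalized von Neumann
inequality~\cite{Gowers,GT}.

\begin{lemma}\label{lem:counting}
Let $H$ be a pattern on $\Fp^\ell$, and let $d=p^\ell-1$. For all Boolean
functions $f,g$ and all $k$,
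\[
  |t_H(f)-t_H(g)|\le p^\ell\,\upsilon^d_k(f,g)+2p^{\ell-k}.
\]
\end{lemma}

\begin{proof}
We first show that functions $f,g$ with a common domain satisfy
\begin{equation}\label{eq:counting}
  |t_H(f)-t_H(g)|\le p^\ell\|f-g\|_{U^d}.
\end{equation}
We have $t_H(f)=\E_A\prod_{u\in\Fp^\ell}f_u(Au)$, where $f_u=f$ if $H(u)=1$ and
$f_u=1-f$ otherwise. Replace $f$ by $g$ in one factor at a time. This writes
$t_H(f)-t_H(g)$ as a sum of $p^\ell$ terms of the form
\[
  \pm\E_A\ (f-g)(Au_0)\prod_{j\in[d]}\psi_j(Au_j),
\]
where $u_0,\dots,u_d$ lists $\Fp^\ell$ and $|\psi_j|\le1$. Choose affine maps
$\lambda_j:\Fp^\ell\to\Fp$ with $\lambda_j(u_0)=1$ and $\lambda_j(u_j)=0$. For
independent uniform points $y_1,\dots,y_d$, the transformation
$u\mapsto Au+\sum_j\lambda_j(u)y_j$ is still uniform, so we may substitute it
for $A$. The first factor becomes $(f-g)(Au_0+y_1+\dots+y_d)$, and the factor
$\psi_j$ does not involve $y_j$. Applying (G3) for each fixed $A$
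proves~\eqref{eq:counting}.

Now let the domains be arbitrary, and let $(A,B)$ be an optimal coupling
in~\eqref{eq:local}. We have $\E_A t_H(f\circ A)=\Pr[f\circ AC=H]$ for an
independent uniform $C:\Fp^\ell\to\Fp^k$. By (R1) and (R2), this is within
$p^{\ell-k}$ of $t_H(f)$. The same holds for $g$ and $B$. Apply
\eqref{eq:counting} to $f\circ A$ and $g\circ B$, and take expectations.
\end{proof}

\begin{corollary}\label{cor:local}
A sequence is locally $\upsilon$-convergent if and only if it is $t$-convergent.
Every $\upsilon$-convergent sequence is $t$-convergent.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:counting} to $f_i$ and $f_j$. If $(f_i)$ is locally
$\upsilon$-convergent, let $i,j\to\infty$ and then $k\to\infty$. If it is
$\upsilon$-convergent, take the limits in the other order, using
Lemma~\ref{lem:metric}. In both cases $(t_H(f_i))$ is Cauchy.

Conversely, let $(f_i)$ be $t$-convergent and fix $k$. For uniform $A$ and $B$
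on $\Fp^k$, the statistical distance $\tau_{ij}$ between $f_i\circ A$ and
$f_j\circ B$ tends to zero. Couple these two random functions so that they
coincide with probability $1-\tau_{ij}$. Then draw $A$ and $B$ from their
conditional distributions given the functions. This yields
$\upsilon^d_k(f_i,f_j)\le\tau_{ij}$ for every $d$.
\end{proof}

\subsection{$t$-convergence does not imply $\upsilon$-convergence}

For $r\ge1$, let $q_r(x,y)=x_1y_1+\dots+x_ry_r$ on $\Fp^{2r}$, and let
$z_r:\Fp^{2r}\to\bit$ be the indicator of $q_r=0$.

\begin{lemma}\label{lem:z-converges}
The sequence $(z_r)$ is $t$-convergent.
\end{lemma}

\begin{proof}
Let $A:\Fp^\ell\to\Fp^{2r}$ be uniform. Then $q_r\circ A=\sum_{i\le r}a_ib_i$,
where the $a_i$ and $b_i$ are independent uniform affine maps
$\Fp^\ell\to\Fp$. Let $\chi$ be a character of the finite additive group of all
functions $\Fp^\ell\to\Fp$. By independence, $\E\chi(q_r\circ A)=c^r$ with
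$c=\E\chi(a_1b_1)$. Since $a_1b_1=0$ with positive probability, either $c=1$ or
$|c|<1$. So $c^r$ converges. By Fourier inversion, the distribution of
$q_r\circ A$ converges, and hence so does that of $z_r\circ A$.
\end{proof}

\begin{lemma}\label{lem:z-separated}
Let $r\ne s$, and let $f=z_r\circ A$ and $g=z_s\circ B$ be blow-ups with a
common domain. Then
\[
  2\cdot4^{-p}\le\Pr_x[f(x)\ne g(x)]\le2\|f-g\|_{U^3}.
\]
In particular, $\upsilon^3(z_r,z_s)\ge4^{-p}$.
\end{lemma}

\begin{proof}
We have $\E f=\E z_r=1/p+(p-1)p^{-r-1}$, which is strictly decreasing in $r$. So
$f(x_0)\ne g(x_0)$ for some $x_0$. Put $Q=q_r\circ A$ and $Q'=q_s\circ B$.
Modulo $p$ we have $f=1-Q^{p-1}$ and $g=1-(Q')^{p-1}$. Thus $f$ and $g$ differ
exactly where the polynomial $P=Q^{p-1}-(Q')^{p-1}$ is nonzero.

We use the standard local correction argument for polynomials
(cf.~\cite{AKKLR}). Since $\deg P\le2p-2$,
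\[
  \sum_{I\subseteq[2p-1]}(-1)^{|I|}P\Bigl(x_0+\sum_{i\in I}y_i\Bigr)=0
  \qquad\text{for all }y_1,\dots,y_{2p-1}.
\]
The term with $I=\emptyset$ is nonzero, so some other term is always nonzero
too. For random $y_i$, each of the other terms evaluates $P$ at a uniform point.
A union bound gives $1\le2^{2p-1}\Pr[P\ne0]$, which is the first inequality.

For the second, write $f=\E_{a\in\Fp}\sfe_p(aQ)$. By (G1) and (G2),
$|\E[(f-g)\sfe_p(aQ)]|\le\|f-g\|_{U^3}$ for each $a$. So
$|\E[(f-g)f]|\le\|f-g\|_{U^3}$, and likewise $|\E[(f-g)g]|\le\|f-g\|_{U^3}$.
Finally, $\Pr[f\ne g]=\E[(f-g)f]-\E[(f-g)g]$.
\end{proof}

\begin{remark}
The faulty step in~\cite{Y} is Lemma~4.6 there. It claims that
$\Gamma(P_1,\dots,P_C)$ and $\Gamma(Q_1,\dots,Q_C)$ are close in $U^d$ whenever
both polynomial sequences have high rank and degree at most $d$. High rank makes
$\|\sfe_p(P)\|_{U^d}$ small when $\deg P=d$, but this norm equals $1$ when
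$\deg P<d$. Lemma~\ref{lem:z-separated}, with $r$ and $s$ large, refutes the
claim for $d=3$. It also refutes the compactness of the $\upsilon^3$-metric
asserted in~\cite[Corollary~4.15]{Y}.
\end{remark}

\subsection{The case $d=2$}

For the second Gowers norm, the two limits can be interchanged. This is needed
only for Theorem~\ref{the:status}(iii).

\begin{lemma}\label{lem:u2}
There are numbers $\eta_k\to0$ such that
$\upsilon^2(f,g)\le\upsilon^2_k(f,g)+2\eta_k$ for all Boolean $f$ and $g$. Hence
every $t$-convergent sequence is Cauchy in $\upsilon^2$.
\end{lemma}

\begin{proof}
Let $\eta_k$ be the supremum of $\E_A\upsilon^2(f,f\circ A)$ over all $n$ and
$f:\Fp^n\to\bit$, where $A:\Fp^k\to\Fp^n$ is uniform. The stated inequality
follows from the triangle inequality along $f,\,f\circ A,\,g\circ B,\,g$ for an
optimal coupling $(A,B)$. The second assertion will then follow from
Corollary~\ref{cor:local}. It remains to show that $\eta_k\to0$.

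Fix $\epsilon>0$ and $f$. By Parseval's identity, the span of
$\{\xi:|\widehat f(\xi)|>\epsilon\}$ has dimension $w\le\epsilon^{-2}$. Let
$R:\Fp^n\to\Fp^w$ be a linear map whose rows form a basis of this span. Let
$\varphi:\Fp^w\to[0,1]$ record the averages of $f$ on the fibers of $R$, and put
$h=f-\varphi\circ R$. Then $|h|\le1$. Also, $\widehat h$ vanishes on the span
and equals $\widehat f$ elsewhere, so $\|h\|_{U^2}^4\le\epsilon^2$ by (G1).

The average defining $\|h\circ A\|_{U^2}^4$ is over the images of
$0,e_1,e_2,e_1+e_2$ under a uniform $C:\Fp^2\to\Fp^k$. So (R1) and (R2) give
$\E_A\|h\circ A\|_{U^2}^4\le\epsilon^2+p^{2-k}$. Moreover, $RA$ is surjective
except with probability at most $p^{w-k}$. When it is surjective,
\[
  \upsilon^2(f,f\circ A)\le\upsilon^2(f,\varphi)+\upsilon^2(\varphi,f\circ A)
  \le\|h\|_{U^2}+\|h\circ A\|_{U^2}.
\]
Therefore
$\eta_k\le\epsilon^{1/2}+(\epsilon^2+p^{2-k})^{1/4}+p^{\epsilon^{-2}-k}$. Let
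$k\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Characterization of Estimable Parameters}\label{sec:characterization}

We need one more estimate, which says that a sample has nearly the same pattern
densities as the function it comes from.

\begin{lemma}\label{lem:sampling}
Let $H$ be a pattern on $\Fp^\ell$, let $f:\Fp^n\to\bit$, and let
$A:\Fp^k\to\Fp^n$ be a uniformly random embedding, where $k\le n$. Then
\[
  \E_A\bigl(t_H(f\circ A)-t_H(f)\bigr)^2\le2p^{2\ell+1-k}.
\]
\end{lemma}

\begin{proof}
Put $\delta=p^{2\ell+1-k}$; we may assume $\delta<1$. For an affine
$B:\Fp^\ell\to\Fp^n$, let $\phi(B)=\mathbf 1[f\circ B=H]-t_H(f)$. Then
$|\phi|\le1$, and $\phi$ has mean zero for uniform $B$. The left side of the
lemma equals $\E[\phi(AC)\phi(AC')]$ for independent uniform
$C,C':\Fp^\ell\to\Fp^k$.

View $(C,C')$ as a list of $2\ell+2$ points. By (R1), this list is affinely
independent with probability at least $1-\delta$. Conditioned on that event,
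$(AC,AC')$ is a uniformly random affinely independent list in $\Fp^n$. Since
$n\ge k$, a pair $(B,B')$ of independent uniform transformations has this same
distribution when conditioned on an event of probability at least $1-\delta$. So
the two pairs have statistical distance at most $\delta$, and
\[
  \E[\phi(AC)\phi(AC')]\le\E[\phi(B)\phi(B')]+2\delta=2\delta.\qedhere
\]
\end{proof}

The following theorem contains Theorem~\ref{the:main}. Condition (b) says that
an estimable parameter can always be estimated by evaluating it on the sample.

\begin{theorem}\label{the:characterization}
For an affine-invariant parameter $\pi$, these conditions are equivalent.
\begin{itemize}
\item[(a)] $\pi$ is estimable.
\item[(b)] For each $\epsilon>0$ and all sufficiently large $k$, every
  $f:\Fp^n\to\bit$ with $n\ge k$ satisfies
  $\Pr_A[\,|\pi(f\circ A)-\pi(f)|>\epsilon\,]\le\epsilon$, where
  $A:\Fp^k\to\Fp^n$ is a uniformly random embedding.
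\item[(c)] $(\pi(f_i))$ converges for every growing $t$-convergent sequence.
\item[(d)] $(\pi(f_i))$ converges for every growing, locally
  $\upsilon$-convergent sequence.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary~\ref{cor:local} gives (c) $\Leftrightarrow$ (d). Taking $T=\pi$ and
$\epsilon\le1/3$ gives (b) $\Rightarrow$ (a).

(a) $\Rightarrow$ (c): Let $(f_i)$ be growing and $t$-convergent. Fix
$\epsilon>0$ with its $k$ and $T$. By (R1), a random embedding
$\Fp^k\to\Fp^{n_i}$ is within statistical distance $p^{k-n_i}$ of a uniform
transformation. So for large $i$ and $j$, the outputs of $T$ on samples of $f_i$
and of $f_j$ have statistical distance less than $1/3$. The first output lies in
$[\pi(f_i)-\epsilon,\pi(f_i)+\epsilon]$ with probability at least $2/3$. It also
lies in $[\pi(f_j)-\epsilon,\pi(f_j)+\epsilon]$ with probability greater than
$1/3$. Hence the two intervals meet, and $|\pi(f_i)-\pi(f_j)|\le2\epsilon$.

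(c) $\Rightarrow$ (b): Suppose that (b) fails for some $\epsilon$. Then there
are integers $k_i\to\infty$ and functions $f_i:\Fp^{n_i}\to\bit$ with
$n_i\ge k_i$ such that
\begin{equation}\label{eq:bad}
  |\pi(f_i\circ A)-\pi(f_i)|>\epsilon
\end{equation}
for more than an $\epsilon$-fraction of the embeddings
$A:\Fp^{k_i}\to\Fp^{n_i}$. Passing to a subsequence, we may assume that $(f_i)$
is $t$-convergent.

List the patterns as $H_1,H_2,\dots$, and put
$\Delta(f,g)=\sum_m2^{-m}|t_{H_m}(f)-t_{H_m}(g)|$. Applying
Lemma~\ref{lem:sampling} to each term shows that
$\delta_i:=\E_A\Delta(f_i,f_i\circ A)$ tends to zero. By averaging, some
embedding $A_i$ satisfying~\eqref{eq:bad} has
$\Delta(f_i,f_i\circ A_i)\le\delta_i/\epsilon$. The sequence
\[
  f_1,\ f_1\circ A_1,\ f_2,\ f_2\circ A_2,\ \dots
\]
is therefore growing and $t$-convergent. By~\eqref{eq:bad}, $\pi$ does not
converge along it, so (c) fails.
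\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:status}]
Part (i) follows from Corollary~\ref{cor:local} and (a) $\Rightarrow$ (c). Part
(iii) follows from Lemma~\ref{lem:u2} and (c) $\Rightarrow$ (a). Neither
implication used affine invariance.

For part (ii), define
\[
  \pi(f):=\inf_{r\text{ even}}\upsilon^3(f,z_r)\in[0,1].
\]
By Lemma~\ref{lem:metric}, $|\pi(f)-\pi(g)|\le\upsilon^3(f,g)$. So $\pi$ is
invariant under affine bijections and blow-ups, and it converges along every
sequence that is Cauchy in $\upsilon^3$. In particular, it
satisfies~\eqref{eq:Y}. On the other hand, $\pi(z_r)=0$ for even $r$, while
Lemma~\ref{lem:z-separated} gives $\pi(z_r)\ge4^{-p}$ for odd $r$. The sequence
$(z_r)$ is growing, and it is $t$-convergent by Lemma~\ref{lem:z-converges}.
Thus (c) fails, and $\pi$ is not estimable.
\end{proof}

\begin{remark}\label{rem:growing}
The word ``growing'' does not appear in~\cite{Y}. Omitting it
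from~\eqref{eq:Y}, (c) or (d) adds exactly the requirement that $\pi$ be
invariant under blow-ups. Indeed, alternating between $f$ and a blow-up of $f$
forces this invariance. Conversely, any sequence can be made growing by blowing
up its terms, which changes neither $t_H$ nor $\upsilon^d$. Estimability does
not imply the invariance, since $\pi$ may be altered freely in any one
dimension. For parameters invariant under blow-ups, all our results hold with
arbitrary sequences. The counterexample is such a parameter, so it applies under
both conventions.
\end{remark}

\section{Applications}\label{sec:applications}

Let $\caP$ consist of all blow-ups of the functions $z_r$ with $r$ even. This
property is affine-invariant and closed under blow-ups, and each member is a
function of one quadratic polynomial. So $\caP$ meets the hypotheses
of~\cite[Theorem~1.2]{Y}.

\begin{proposition}\label{pro:untestable}
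The property $\caP$ is not obliviously testable.
\end{proposition}

\begin{proof}
For even $r$ we have $z_r\in\caP$. For odd $r$, Lemma~\ref{lem:z-separated}
shows that $z_r$ is $4^{-p}$-far from $\caP$. By Lemma~\ref{lem:z-converges} and
(R1), the probability that a fixed oblivious tester accepts $z_r$ converges as
$r\to\infty$. It therefore cannot be at least $2/3$ for all large even $r$ and
at most $1/3$ for all large odd $r$.
\end{proof}

For $M\ge0$, let $\caP_M$ be the set of Boolean functions $g$ whose spectral
norm $\sum_\xi|\widehat g(\xi)|$ is at most $M$. Its testability for $p=2$ is
attributed in~\cite{Y} to Gopalan et al.~\cite{GOSSW}; see also~\cite{WY}. We
obtain it for every $p$, with no structure theorem for the members of $\caP_M$.

\begin{proposition}\label{pro:spectral}
The parameter $\pi(f)=\min_{g\in\caP_M}\Pr_x[f(x)\ne g(x)]$ is estimable. Hence
$\caP_M$ is obliviously testable.
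\end{proposition}

\begin{proof}
An affine substitution turns each character into a unimodular multiple of a
character. So $\caP_M$ is closed under all affine substitutions. In particular,
$\pi(f\circ A)\le\pi(f)$ for every affine surjection $A$. For the reverse
inequality, let $g\in\caP_M$ be closest to $f\circ A$, and let $\sigma$ be an
affine right inverse of $A$. If $v$ is uniform in the kernel of the linear part
of $A$, then
\[
  \pi(f\circ A)=\E_v\Pr_x[f(x)\ne g(\sigma x+v)]\ge\pi(f).
\]
Thus $\pi$ is invariant under blow-ups.

Next, $\Pr[f\ne g]=\E f+\E g-2\E[fg]$ for Boolean $f$ and $g$. By (G1), every
Fourier coefficient of $f-f'$ has modulus at most $\|f-f'\|_{U^2}$. So for
$g\in\caP_M$, replacing $f$ by $f'$ changes $\Pr[f\ne g]$ by at most
$(1+2M)\|f-f'\|_{U^2}$. Together with invariance under blow-ups, this gives
$|\pi(f)-\pi(f')|\le(1+2M)\upsilon^2(f,f')$ for all $f$ and $f'$. Now apply
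Theorem~\ref{the:status}(iii).
\end{proof}

\section{Conclusions}\label{sec:conclusion}

Continuity with respect to the metrics $\upsilon^d$, in the sense
of~\eqref{eq:Y}, is necessary for estimability but not sufficient. Measuring the
Gowers norm on samples, and letting the sample dimension grow last, gives an
exact criterion with an elementary proof. Two questions remain.
\begin{itemize}
\item Is there a natural class of relabelings of the domain, wider than affine
  surjections, for which the analogue of~\eqref{eq:global} captures
  $t$-convergence?
\item Which properties covered by~\cite[Theorem~1.2]{Y} are testable? Our
  counterexample depends on the parity of a rank, so it does not settle the case
  of the ranked degree-structural properties considered there.
\end{itemize}

\end{document}
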